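\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\RRn}{\mathbb{R}^n}
\newcommand{\RRN}{\mathbb{R}^N}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\divergence}{div}

\begin{document}

\keywords{$p$-Laplace system, $p$-harmonic maps, homogeneous solutions, eigenmaps, regularity}
\subjclass[2020]{35J92, 35J47, 35B65}

\begin{abstract}
Balci, Behn, Diening and Storn obtained irregular $p$-harmonic maps $u:\RRn\to\RRN$ from harmonic polynomials of constant length on the sphere. We give a short proof of their theorem in which the gradient of $u$ is never computed. The map solves a linear equation with a power weight, and this equation forces $\abs{\nabla u}^{p-2}$ to be a multiple of the weight. The same idea shows that their construction yields all homogeneous $p$-harmonic maps of constant length on the sphere.
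\end{abstract}

\title{$p$-harmonic maps from a linear equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}\label{sec:introduction}

In this note we give a short proof of the main theorem of Balci, Behn, Diening and Storn~\cite{BBDS25}. For $n\geq 2$ and $p\in[1,\infty)$ it provides explicit weak solutions $u:\RRn\to\RRN$ of the system
\begin{align}\label{eq:plap}
	-\Delta_p u\coloneqq-\divergence\big(\abs{\nabla u}^{p-2}\nabla u\big)=0.
\end{align}

For $p>1$ solutions of \eqref{eq:plap} have locally H\"older continuous gradients, see \cite{Ura68,Uhl77,AF89}. The best exponent for scalar functions in the plane was determined in \cite{IM89}. For systems, the maps of \cite{BBDS25} bound the exponent from above. They also refute the conjecture from \cite{BDW20} that $\abs{\nabla u}^{\frac{p-2}{2}}\nabla u$ is always of class $C^1$. These maps have the form
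\begin{align*}
	u(x)=\abs{x}^{\gamma-k}h(x),
\end{align*}
where $h$ is a harmonic, $k$-homogeneous polynomial with $\abs{h(x)}=\abs{x}^k$, and $\gamma$ solves a quadratic equation.

The proof in \cite{BBDS25} is a direct verification. It determines $\abs{\nabla h}$, writes $\nabla u$ as a sum of two matrices, expands the norm of this sum, and then evaluates the divergence of the stress in three pieces. A second route comes from geometry, where the restriction of $h$ to the sphere is called an \emph{eigenmap}. There one splits gradient and divergence into radial and spherical parts, finds the energy density of the eigenmap, and arrives at an ordinary differential equation. See \cite{Smi75,ER93,Sif17} for this reduction in the case of harmonic maps and \cite{Leu96} for rotationally symmetric $p$-harmonic maps. Both routes first compute the nonlinear coefficient $\abs{\nabla u}^{p-2}$ and then turn to the equation.

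Let us explain why this computation can be dropped. By scaling, the coefficient is homogeneous of degree $a=(p-2)(\gamma-1)$. We therefore start with the linear operator
\begin{align*}
	Lv=\abs{x}^{-a}\divergence\big(\abs{x}^a\nabla v\big),
\end{align*}
and use each of the two conditions on $h$ once:
\begin{enumerate}[label={(\roman*)}]
	\item Since $h$ is harmonic, the product rule gives $Lu=0$.
	\item Since $Lu=0$, we have $2\abs{\nabla u}^2=L\abs{u}^2$. This is radial, because $\abs{u}$ is radial. So $\abs{\nabla u}^{p-2}$ is a multiple of $\abs{x}^a$, and $Lu=0$ is already the system \eqref{eq:plap}.
\end{enumerate}
The only computation left is the Laplacian of a product. We need no formula for $\nabla u$ or $\abs{\nabla h}$ and no calculus on the sphere, and the constant in (ii) need not be evaluated.

The ingredients are classical. The formula for $\Delta(\abs{x}^sh)$ can be found in \cite[Chapter~4]{ABR01}. The identity behind (ii) is the one by which eigenmaps are shown to have constant energy density, see \cite[Chapter~VIII]{ER93}, and \cite{BBDS25} applies it to $\Delta$ and $h$. Our contribution is to solve the weighted equation first and to apply the identity to $L$ and $u$.

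Section~\ref{sec:general} contains the theorem and its complete proof. The other sections are complements. In Section~\ref{sec:examples} we recall some polynomials $h$ and derive the counterexample mentioned above. In Section~\ref{sec:converse} we prove a converse of the theorem, and in Section~\ref{sec:infinity} we treat $p=\infty$.

\section{Construction via a linear equation}\label{sec:construction}

\subsection{The theorem and its proof}\label{sec:general}

Let us fix the notation. We write $r\coloneqq\abs{x}$. For a map $v$ with values in $\RRN$ we set $(\nabla v)_{ij}=\partial_iv_j$ and $x\nabla v\coloneqq\sum_ix_i\partial_iv$. The divergence acts on columns, and matrices carry the Frobenius product $:$ and its norm. We call $v$ \emph{$d$-homogeneous} if $v(tx)=t^dv(x)$ for all $t>0$. Differentiating at $t=1$ gives Euler's identity $x\nabla v=d\,v$.

\begin{definition}
	Let $p\in[1,\infty)$ and $A(\nabla u)\coloneqq\abs{\nabla u}^{p-2}\nabla u$. We say that $u\in W^{1,p}_{\loc}(\RRn,\RRN)$ is \emph{$p$-harmonic} if $\int_{\RRn}A(\nabla u):\nabla\phi\,dx=0$ for all $\phi\in C_c^\infty(\RRn,\RRN)$.
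\end{definition}

The following is the main theorem of \cite{BBDS25}.

\begin{theorem}\label{thm:main}
	Let $n\geq2$, $k\geq1$ and $p\in[1,\infty)$. Suppose that $h:\RRn\to\RRN$ is a $k$-homogeneous polynomial with
	\begin{enumerate}[label={(h\arabic*)}]
		\item\label{h1} $\Delta h=0$,
		\item\label{h2} $\abs{h(x)}=\abs{x}^k$ for all $x\in\RRn$.
	\end{enumerate}
	Let $\gamma=\gamma(p,k,n)$ be the largest root of
	\begin{align}\label{eq:q}
		q(t)\coloneqq(p-1)t^2+(n-p)t-k(k+n-2).
	\end{align}
	Then $u(x)\coloneqq\abs{x}^{\gamma-k}h(x)$ is $p$-harmonic and $A(\nabla u)\in L^\infty_{\loc}(\RRn)\cap W^{1,1}_{\loc}(\RRn)$.
\end{theorem}

For $p=1$ the polynomial $q$ is affine and $\gamma=\frac{k(k+n-2)}{n-1}$. In all cases $\gamma$ exists and $\gamma\geq1$, since $q(1)=-(k-1)(k+n-1)\leq0$ and $q(t)\to\infty$ as $t\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	We first work on $\RRn\setminus\{0\}$, where $u$ is smooth. Let $a\coloneqq(p-2)(\gamma-1)$ and
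	\begin{align}\label{eq:L}
		Lv\coloneqq r^{-a}\divergence(r^a\nabla v)=\Delta v+a\,r^{-2}\,x\nabla v.
	\end{align}
	The product rule, \ref{h1}, $\Delta r^s=s(s+n-2)r^{s-2}$ and $x\nabla h=kh$ give
	\begin{align*}
		\Delta u=(\Delta r^{\gamma-k})\,h+2(\gamma-k)r^{\gamma-k-2}\,x\nabla h=(\gamma-k)(\gamma+k+n-2)\,r^{-2}u.
	\end{align*}
	Since $x\nabla u=\gamma u$, we obtain
	\begin{align}\label{eq:linear}
		r^2Lu=\big((\gamma-k)(\gamma+k+n-2)+a\gamma\big)\,u=q(\gamma)\,u=0.
	\end{align}
	By \ref{h2} we have $\abs{u}^2=r^{2\gamma}$, and therefore
	\begin{align}\label{eq:square}
		2\abs{\nabla u}^2=L\abs{u}^2-2\,u\cdot Lu=L\,r^{2\gamma}.
	\end{align}
	The right-hand side is a constant multiple of $r^{2\gamma-2}$. Thus $\abs{\nabla u}=c\,r^{\gamma-1}$, and $c>0$ because $u$ is not constant. Hence $A(\nabla u)=c^{p-2}r^a\nabla u$, which is divergence free by \eqref{eq:linear}.

	It remains to include the origin. Both $u$ and $A(\nabla u)$ are smooth away from $0$ and homogeneous, of degrees $\gamma\geq1$ and $(p-1)(\gamma-1)\geq0$. So near $0$ they are bounded, with gradients of order $O(1)$ and $O(1/r)$, respectively. As $n\geq2$, these gradients are locally integrable and almost every line parallel to a coordinate axis misses $0$. Integration by parts along these lines shows that they are the weak gradients. Thus $u\in W^{1,\infty}_{\loc}$, $A(\nabla u)\in L^\infty_{\loc}\cap W^{1,1}_{\loc}$, and $\divergence A(\nabla u)=0$ weakly on $\RRn$.
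\end{proof}

\subsection{Examples and their regularity}\label{sec:examples}

We recall quadratic polynomials to which Theorem~\ref{thm:main} applies. The first two are the classical Veronese map and Hopf construction, see \cite{ER93}. The third is the passage from even to odd dimensions in \cite{BBDS25}, written in a form that can be checked in one line.

\begin{example}\label{ex:h}
	The following polynomials satisfy \ref{h1} and \ref{h2} with $k=2$.
	\begin{enumerate}[label={(\roman*)}]
		\item For any $n\geq2$ take $h_{ij}(x)=\sqrt{\frac{n}{n-1}}\big(x_ix_j-\frac1n\abs{x}^2\delta_{ij}\big)$ with $1\leq i,j\leq n$. The brackets are harmonic, and their squares add up to $(1-\frac1n)\abs{x}^4$.
		\item Let $F$ be a bilinear map on $\RR^m\times\RR^m$ with $\abs{F(y,z)}=\abs{y}\abs{z}$. Then $h(y,z)=\big(\abs{y}^2-\abs{z}^2,\,2F(y,z)\big)$ is harmonic and $\abs{h}^2=(\abs{y}^2+\abs{z}^2)^2$.
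		\item Let $g$ satisfy both conditions on $\RR^d$. Then
		\begin{align*}
			h(y,t)=\Big(\sqrt{1-d^{-2}}\,g(y),\ \tfrac1d\abs{y}^2-t^2,\ \sqrt{2+\tfrac2d}\;ty\Big)
		\end{align*}
		is harmonic on $\RR^{d+1}$ and $\abs{h}^2=\abs{y}^4+2t^2\abs{y}^2+t^4$.
	\end{enumerate}
\end{example}

The counterexample of \cite{BBDS25} now follows from a single value of $q$.

\begin{corollary}
	Let $n\geq3$, $p\in(1,2)$, and let $u$ be as in Theorem~\ref{thm:main} with $k=2$. Then $V(\nabla u)\coloneqq\abs{\nabla u}^{\frac{p-2}{2}}\nabla u$ is not Lipschitz near $0$. In particular, $V(\nabla u)\notin C^1$.
\end{corollary}

\begin{proof}
	The convex polynomial $q$ satisfies
	\begin{align*}
		q(1)<0<\frac{(2-p)\big((n-1)p-2\big)}{p^2}=q\Big(1+\frac2p\Big),
	\end{align*}
	so $1<\gamma<1+\frac2p$. Hence $V(\nabla u)$ is nonzero and homogeneous of degree $\frac p2(\gamma-1)\in(0,1)$.
\end{proof}

\subsection{A converse}\label{sec:converse}

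The argument in \eqref{eq:square} works for any homogeneous weight, in particular for $\abs{\nabla u}^{p-2}$ itself. This allows us to reverse the proof. We use two standard facts here. First, $W^{1,2}_{\loc}$ solutions of a linear elliptic equation $\divergence(\omega\nabla v)=0$ with smooth $\omega>0$ are smooth \cite[Section~8.3]{GT01}. Second, the eigenvalues of $-\Delta_S$ on the unit sphere $S\subset\RRn$ are the numbers $k(k+n-2)$ with integers $k\geq0$, and the eigenfunctions are the restrictions of harmonic, $k$-homogeneous polynomials \cite[Section~II.4]{Cha84}.

\begin{theorem}\label{thm:converse}
	Let $n\geq2$, $p\in[1,\infty)$ and $\gamma>0$. Let $u:\RRn\to\RRN$ be $p$-harmonic and $\gamma$-homogeneous with $\abs{u(x)}=\abs{x}^\gamma$. Then there are $k\geq1$ and $h$ as in Theorem~\ref{thm:main} such that $\gamma=\gamma(p,k,n)$ and $u(x)=\abs{x}^{\gamma-k}h(x)$.
\end{theorem}

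\begin{proof}
	Euler's identity gives $\abs{\nabla u}\geq\gamma r^{\gamma-1}>0$ almost everywhere. Hence $g\coloneqq r^{2\gamma-2}\abs{\nabla u}^{p-2}\leq\gamma^{-2}\abs{\nabla u}^p$ is locally integrable. It is homogeneous of degree $m\coloneqq p(\gamma-1)$. Let $\eta\in C_c^\infty(\RRn\setminus\{0\})$. By density we may test the system with $\eta u$. Since $u\cdot\partial_iu=\gamma r^{2\gamma-2}x_i$, this yields
	\begin{align*}
		\int\abs{\nabla u}^p\eta\,dx=-\gamma\int g\,x\nabla\eta\,dx=\gamma(n+m)\int g\,\eta\,dx.
	\end{align*}
	For the last step, differentiate $\int g(x)\eta(tx)\,dx=t^{-n-m}\int g\eta\,dx$ at $t=1$. We conclude that $\abs{\nabla u}^2=\gamma(n+m)r^{2\gamma-2}$ almost everywhere.

	So on $\RRn\setminus\{0\}$ the map $u$ is locally Lipschitz and solves $\divergence(r^a\nabla u)=0$ weakly, where $a=(p-2)(\gamma-1)$. It is therefore smooth there. In polar coordinates the equation reads
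	\begin{align*}
		-\Delta_Su=\gamma(\gamma+n-2+a)\,u=\big((p-1)\gamma^2+(n-p)\gamma\big)\,u\qquad\text{on }S.
	\end{align*}
	Thus $q(\gamma)=0$ for some $k\geq0$, and $u$ agrees on $S$ with a harmonic, $k$-homogeneous polynomial $h$. Homogeneity gives $u=r^{\gamma-k}h$ and $\abs{h}=r^k$.

	If $k=0$, then $h$ is a constant unit vector and $(p-1)(\gamma-1)=1-n$. The columns of $A(\nabla u)$ are then $\gamma^{p-1}h_j\,r^{-n}x^T$. This is impossible, since $\divergence(r^{-n}x^T)$ is a nonzero multiple of the Dirac measure. So $k\geq1$. Then $q$ is convex with $q(0)<0$, and its only positive root is $\gamma(p,k,n)$.
\end{proof}

\subsection{The case $p=\infty$}\label{sec:infinity}

The $\infty$-harmonic maps of \cite{BBDS25} are $u=r^{1-k}h$, with $h$ as in Theorem~\ref{thm:main}. They are covered by the same argument with another weight. Take $\gamma=1$ and $a=(k-1)(k+n-1)$ in \eqref{eq:L}. The first equality in \eqref{eq:linear} holds for all $\gamma$ and $a$, and for this choice it gives $Lu=0$. By \eqref{eq:square},
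\begin{align*}
	\abs{\nabla u}^2=\tfrac12L\,r^2=n+a=1+k(k+n-2)
\end{align*}
is constant. Hence $u$ is Lipschitz, and $\Delta_\infty u\coloneqq\frac12\sum_j\partial_j\big(\abs{\nabla u}^2\big)\,\partial_ju$ vanishes on $\RRn\setminus\{0\}$.

\begin{thebibliography}{BBDS25}
\small

\bibitem[ABR01]{ABR01}
S.~Axler, P.~Bourdon and W.~Ramey, \emph{Harmonic function theory}, 2nd ed., Graduate Texts in Mathematics 137, Springer, 2001.

\bibitem[AF89]{AF89}
E.~Acerbi and N.~Fusco, \emph{Regularity for minimizers of non-quadratic functionals: the case $1<p<2$}, J. Math. Anal. Appl. 140 (1989), 115--135.

\bibitem[BBDS25]{BBDS25}
A.~Balci, L.~Behn, L.~Diening and J.~Storn, \emph{Examples of $p$-harmonic maps}, arXiv:2502.12059 (2025).

\bibitem[BDW20]{BDW20}
A.~Kh.~Balci, L.~Diening and M.~Weimar, \emph{Higher order Calder\'on--Zygmund estimates for the $p$-Laplace equation}, J. Differential Equations 268 (2020), 590--635.

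\bibitem[Cha84]{Cha84}
I.~Chavel, \emph{Eigenvalues in Riemannian geometry}, Academic Press, 1984.

\bibitem[ER93]{ER93}
J.~Eells and A.~Ratto, \emph{Harmonic maps and minimal immersions with symmetries}, Annals of Mathematics Studies 130, Princeton University Press, 1993.

\bibitem[GT01]{GT01}
D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, 2001.

\bibitem[IM89]{IM89}
T.~Iwaniec and J.~J.~Manfredi, \emph{Regularity of $p$-harmonic functions on the plane}, Rev. Mat. Iberoamericana 5 (1989), 1--19.

\bibitem[Leu96]{Leu96}
M.~C.~Leung, \emph{Rotationally symmetric $p$-harmonic maps}, arXiv:dg-ga/9604006 (1996).

\bibitem[Sif17]{Sif17}
A.~Siffert, \emph{A Dirichlet problem on balls}, arXiv:1709.02155 (2017).

\bibitem[Smi75]{Smi75}
R.~T.~Smith, \emph{Harmonic mappings of spheres}, Amer. J. Math. 97 (1975), 364--385.

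\bibitem[Uhl77]{Uhl77}
K.~Uhlenbeck, \emph{Regularity for a class of non-linear elliptic systems}, Acta Math. 138 (1977), 219--240.

\bibitem[Ura68]{Ura68}
N.~N.~Ural'tseva, \emph{Degenerate quasilinear elliptic systems}, Zap. Nau\v{c}n. Sem. LOMI 7 (1968), 184--222.

\end{thebibliography}

\end{document}
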